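# Universality and rigidity in Emil Post's tag system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Minsky asked whether Post's tag system $\{N=3,\ P(0)=00,\ P(1)=1101\}$ is universal in any sense. We prove that it is universal in the sense of Delvenne, Kůrka and Blondel. In particular, no algorithm decides whether a given finite automaton accepts the sequence of symbols read in some halting run. We also prove a dichotomy for regular sets of inputs, which shows that the system admits no universal counter simulation of the Cocke–Minsky kind. The dichotomy gives a converse to Kurilenko's construction of growing configurations. Finally, we show that random inputs and Minsky's strings $(100)^n$ approach the same statistical equilibrium. The proofs use no computer. The halting problem for a single given string remains open.

## 1. Introduction

A tag system repeatedly reads the first symbol $c$ of a string, appends a word $P(c)$, and deletes the first $N$ symbols. It halts when fewer than $N$ symbols remain. Post [15] singled out the system
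$$N=3,\qquad P(0)=00,\qquad P(1)=1101$$
as one that he could not analyze. It is often compared with the Collatz map [8].

Universal tag systems were constructed by Minsky [10], by Cocke and Minsky [3] and, over two symbols, by Neary [13]. All of them were designed for the purpose. Work on Post's own example has been mostly experimental or concerned with periodic strings; see Watanabe [18], Asveld [2], De Mol [5] and Wolfram [19]. Minsky [11] studied the inputs $(100)^n$ and argued heuristically that 0 and 1 should be read equally often. Martin [9] proposed a method for predicting the statistics of tag systems, and Wolfram observed that the lengths resemble random walks. Kurilenko [7] found strings for which $a^nbc^m$ evolves to $a^{n+1}bc^{m+1}$, and so proved that unbounded growth occurs.

Unbounded growth makes the question of computational power the natural next one. In 2007 Minsky wrote: "I still would like to know if Post's original 3-Tag system is universal in any sense" [12].

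We give a positive answer for the definition of Delvenne, Kůrka and Blondel [4], and a negative answer for simulations of the classical kind. To our knowledge, the first is the first undecidability theorem about Post's rule. The second rests on an identity (Lemma 2) which implies that a repeated block, once it affects the length modulo 3, keeps affecting it in the following generations. The same identity yields limit theorems for the observed statistical behavior.

## 2. Main statements

### Universality

The *trace* of a halting run is the word formed by the symbols read at its steps. Let $H$ be the set of traces of all halting runs from strings of length at least 3.

**Theorem 1.** *Every recursively enumerable language is the image of $H$ under a nondeterministic finite transducer. Consequently, deciding whether a given finite automaton accepts some word of $H$ is r.e.-complete.*

In [4] an effective symbolic system is called *universal* if the following problem is r.e.-complete: given a clopen partition and a finite automaton that observes it, decide whether some trajectory leads the automaton to a final state. Post's system is an effective system on the compact space $\{0,1\}^*\cup\{0,1\}^{\mathbb N}$, where halted strings are fixed and infinite strings just lose three symbols. Use the partition into halted strings, other strings beginning with 0, and other strings beginning with 1. Theorem 1 then shows that **Post's tag system is universal in the sense of [4]**.

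This problem quantifies over initial strings. We do not deduce that halting from a single given string is undecidable.

### Passes

We use the cutting indices and passes of [7] and the compressed form of [19]. A *configuration* $(x,w)$, with $x\in\mathbb Z_3=\{0,1,2\}$, stands for the string $P(w)$ with its first $x$ symbols removed. A string $s$ leads to the configuration $(x_0,w_0)$, where $w_0$ lists the symbols of $s$ in positions $0,3,6,\dots$ and $x_0\equiv-|s|$. All congruences are modulo 3.

Let $|w|_f$ be the number of occurrences of the word $f$ in $w$, and put $\delta(w)=|w|_0-|w|_1$. Let $T_x(w)$ list the symbols of $P(w)$ in positions $x,x+3,\dots$. Then

| $x$ | 0 | 1 | 2 |
|---|---|---|---|
| $T_x(0)$ | 0 | 0 | $\varepsilon$ |
| $T_x(1)$ | 11 | 1 | 0 |

Since $\delta(u)\equiv-|P(u)|$, we have
$$T_x(uv)=T_x(u)\,T_{x+\delta(u)}(v).\tag{1}$$
We call $x+\delta(u)$ the *phase* of $v$ in $(x,uv)$. A *pass* through the whole string maps $(x,w)$ to $(x+\delta(w),T_x(w))$. Successive passes give the *generations* $(x_g,w_g)$.

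A run halts exactly when some $w_g$ contains no 1. Its last string is then $00$, because the last appended word is intact. The passes formally continue through $00\to0\to\varepsilon$, so a halting run with trace $t$ satisfies $w_0w_1w_2\cdots=t00$.

A set of configurations is *regular* if, for each $x$, its words $w$ form a regular language. Images and preimages under $s\mapsto(x_0,w_0)$ preserve regularity. A *bounded language* here means a finite union of sets $a_0u_1^*a_1\cdots u_r^*a_r$.

A word is *typical* if it is a factor of $T_{x_{g-1}}\cdots T_{x_0}(1)$ for some choice of indices. Theorem 4 justifies the name. A set *omits* $f$ if none of its words has $f$ as a factor. Every bounded language omits a typical word (Lemma 4).

### Rigidity

**Theorem 2.** *Every regular set $L$ of configurations satisfies at least one of the following.*

*(i) There is $g$ such that every halting member of $L$ has no ones in generation $g$. Hence the halting members form a regular set, and they halt in linear time.*

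*(ii) $L$ contains a family $(x,au^nb)$, $n\ge0$, with the following properties for some $k$.*

- *(a) For every $g$, the tuple $(x_{k+1},\dots,x_{k+g})$ is a bijective function of $n \bmod 3^g$.*
- *(b) For all $n$ outside a set of density zero, the descendants of $a$ and $b$ eventually disappear.*
- *(c) Every typical word occurs in one of these runs. Every finite sequence over $\mathbb Z_3$ occurs as consecutive cutting indices of one of them while ones are still present.*

Cocke and Minsky store counters as powers of fixed words and use a bounded number of passes for each machine step. Post's system cannot be universal in this way.

**Corollary.** *Let $B$ be a regular set of configurations that omits a typical word, for example one whose words lie in a bounded language. Suppose that every member of $B$, after between 1 and $K$ passes, is again in $B$ or has no ones. Then the halting members of $B$ form a regular set.*

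The next theorem is a converse to Kurilenko's construction.

**Theorem 3.** *Suppose that a non-halting run satisfies one of these conditions:*

*(A) it stays in a regular set of configurations that is closed under passes and omits a typical word;*

*(B) its words $w_g$ stay in a bounded language in which every $u_i$ contains a 1.*

*Then the sequence $(x_g)$ is eventually periodic, and $w_g=\pi(h^g(z))$ for a word $z$ over a finite alphabet, a morphism $h$ and a letter-to-letter map $\pi$. The length of the string after $t$ steps is $\Theta(t)$ or $\Theta(t^{d/(d+1)})$ for an integer $d\ge0$.*

Kurilenko's runs satisfy (B) and have $d=1$.

### Equilibrium

Write $\sigma$ for the shift. Call an ergodic shift-invariant measure $\nu$ on $\{0,1\}^{\mathbb Z}$ *active* if $\nu(1)>0$ and no measurable $\mathbb Z_3$-valued function $\varphi$ satisfies $\delta(\omega_0)\equiv\varphi(\sigma\omega)-\varphi(\omega)$ almost everywhere.

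Every Bernoulli measure with $\nu(1)>0$ is active. So is the measure of a periodic word $u^\infty$ with $|u|_1>0$ and $\delta(u)\not\equiv0$. Minsky's strings $(100)^n$ are the case $u=1$.

**Theorem 4.** *There is a shift-invariant probability measure $\mu$ with $\mu(0)=\mu(1)=\frac12$, and with $\mu(f)>0$ exactly for typical $f$, such that the following holds. Let $\nu$ be active, and start from $(x,\omega_0\cdots\omega_{n-1})$. Then for $\nu$-almost every $\omega$, every $x$ and every nonempty word $f$,*
$$\lim_{g\to\infty}\ \limsup_{n\to\infty}\ \left|\frac{|w_g|_f}{|w_g|}-\mu(f)\right|=0 .$$
*If $w_0$ is uniformly random of length $n$ and $g$ is fixed, the variables $(|w_{j+1}|_1-|w_j|_1)/\sqrt n$, $0\le j<g$, converge jointly in law to independent centered Gaussians with positive variances.*

## 3. Proofs of the main statements

### 3.1. Columns

A *column* is a finite or infinite sequence $X=x_0x_1\cdots$ over $\mathbb Z_3$. For a word $u$, put $u_0=u$ and $u_{j+1}=T_{x_j}(u_j)$. Let $X\cdot u$ be the column with entries $x_j+\delta(u_j)$. If $X$ has length $g$, write $T_X(u)=u_g$.

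Thus $X$ lists the phases at the left end of the descendants of $u$, and $X\cdot u$ lists those at the right end. This is an instance of a self-similar action [14].

**Lemma 1.** *We have $X\cdot(uv)=(X\cdot u)\cdot v$ and $T_X(uv)=T_X(u)T_{X\cdot u}(v)$. Each word acts as a permutation of $\mathbb Z_3^g$. The run from $(x_0,w)$ has cutting indices $x_1,\dots,x_g$ if and only if*
$$(x_0,\dots,x_{g-1})\cdot w=(x_1,\dots,x_g).\tag{2}$$

*Proof.* The formulas follow from (1). Entry $j$ of $X\cdot u$ is $x_j$ plus a function of the earlier entries, so the map is bijective. Equation (2) says that $x_{j+1}\equiv x_j+\delta(w_j)$ for all $j<g$. ∎

**Lemma 2.** *For every word $u$,*
$$\sum_{X\in\mathbb Z_3^g}\delta(T_X(u))=2^g\delta(u),\qquad \sum_{X\in\mathbb Z_3^g}|T_X(u)|_1=3^g|u|_1 .$$

*Proof.* For $g=1$ each symbol of $u$ receives each phase once. A symbol 0 produces two zeros in total, and a symbol 1 produces three ones and one zero. The general case follows by induction. ∎

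**Lemma 3.** *If $\delta(v)\not\equiv0$, then $v$ acts on $\mathbb Z_3^g$ as a single cycle for every $g$.*

*Proof.* This is trivial for $g=0$. Assume it for $g$. Then $v^{3^g}$ fixes the first $g$ entries of every column. It adds $\sum_X\delta(T_X(v))=2^g\delta(v)\not\equiv0$ to the next entry. Hence orbits on $\mathbb Z_3^{g+1}$ have length $3^{g+1}$. ∎

The induction is the standard test for transitivity of a tree automorphism. The case $v=0$ is analogous to Terras's bijection between residues and parity sequences [17].

### 3.2. Proof of Theorem 1

We use the classical device of checking a computation history row by row [6]. A finite automaton can check each machine step, but it cannot compare the result of one step with the start of the next. The tag system will enforce this comparison.

**Cells.** Call a word *sparse* if it has the form $0^{n_0}c_10^{n_1}\cdots c_\ell0^{n_\ell}$, where all $n_i\ge2$ and each *cell* $c_i$ is $1$ or $11$. The *input* of the cell $1$ is the letter $\mathsf A$, and that of $11$ is $\mathsf B$. The *output* of a cell depends on its phase:

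| phase | 0 | 1 | 2 |
|---|---|---|---|
| cell $1$ | $11$, output $\mathsf B$ | $1$, output $\mathsf A$ | $0$, output $\varepsilon$ |
| cell $11$ | $110$, output $\mathsf B$ | $111$, forbidden | $01$, output $\mathsf A$ |

Let $t\in H$ come from the string $s$, and put $e=t00=w_0w_1\cdots$. By (1),
$$e=w_0\,T_{x_0}(e).\tag{3}$$
Reading a 0 shortens the string by one symbol, and reading a 1 lengthens it by one. Hence $\delta(e)=|s|\equiv-x_0$. A finite automaton reading $t$ can therefore follow the phases of all cells: it guesses $x_0$ and checks the guess at the end.

Suppose that $e$ is sparse and has no forbidden cell. Let $I$ and $O$ be the concatenations of the inputs and of the outputs of its cells. A run of at least two zeros produces at least one zero. So $T_{x_0}(e)$ begins with 0, and its maximal blocks of ones spell $O$. By (3),
$$O\text{ is a suffix of }I.\tag{4}$$

**The transducer.** Let $E$ be recursively enumerable. Choose a deterministic one-tape Turing machine that halts on inputs from $E$ and uses unbounded space on all other inputs. A step counter ensures the latter.

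A *row* is a word describing a finite segment of the tape that contains the head, together with the state. Write $r\vdash r'$ if one step turns $r$ into $r'$ within the same segment. A finite automaton reading both rows in parallel recognizes this relation.

List the row symbols and two brackets $\langle$, $\rangle$ as $\gamma_1,\dots,\gamma_m$. Encode $\gamma_j$ by the block $\mathsf{BB}\mathsf A^j\mathsf B\mathsf A^{m+1-j}$, and let $[r]$ be the code of $\langle r\rangle$.

The transducer accepts $t$ if $t00$ is sparse, has no forbidden cell, and its cells split into consecutive groups with (input, output) of the following kinds:

1. $([r],[r'])$, where $r\vdash r'$;
2. $([r],\mathsf A^{|[r]|})$, where $r$ is a halting row;
3. $(\mathsf A,\varepsilon)$.

It also requires the first group to have input $[r_0]$, where $r_0$ is the initial row for some word $y$, padded with any number of blanks on either side. It prints $y$. Every cell in a group of the first two kinds has a one-letter output, so finite memory suffices for all these checks.

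**Only words of $E$ are printed from $H$.** The factor $\mathsf{BB}$ occurs in $I$ only at the start of a code block. Hence every occurrence of a word $[r]$ in $I$ is the input of a group. If $r$ is not halting, this group has output $[r']$ with $r\vdash r'$. By (4), $[r']$ occurs in $I$ as well.

If $y\notin E$, we can repeat this argument forever, starting from $r_0$. The machine then never leaves the segment described by $r_0$, contrary to its choice.

**Every word of $E$ is printed.** Let $r_0\vdash\cdots\vdash r_p$ be the halting computation on $y$, in a segment that is long enough. Put $\ell=|[r_0]|$ and $g=p+2$. Form the array with the $g$ lines
$$[r_0],\ [r_1],\ \dots,\ [r_p],\ \mathsf A^\ell .$$
Let $c_i$ be the cell whose input is the $i$-th letter of the first line.

By the table, a suitable phase turns either cell into either cell, and phase 2 destroys the cell $1$. Adjacent zeros only shift the phase by a known amount. We can therefore choose $Z_i\in\mathbb Z_3^g$, entry by entry, with the following property. Under $Z_i$, the descendants of $c_i$ in generation $j<g$ are zeros and one cell, whose input is the $i$-th letter of line $j$ (counted from 0). In generation $g$ only zeros remain.

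Let $X=(0,\dots,0)\in\mathbb Z_3^g$. By Lemma 3 for $v=0$, there are $n_0,\dots,n_\ell\ge3^g$ with
$$X\cdot0^{n_0}=Z_1,\qquad Z_i\cdot c_i0^{n_i}=Z_{i+1}\quad(1\le i<\ell),\qquad Z_\ell\cdot c_\ell0^{n_\ell}=X .$$
Put $w_0=0^{n_0}c_10^{n_1}\cdots c_\ell0^{n_\ell}$, and let $s$ be obtained by replacing each symbol $c$ of $w_0$ with $c00$. Then $x_0=0$ and $X\cdot w_0=X$. By (2), $x_0=\dots=x_g=0$, so each $c_i$ really does evolve under $Z_i$.

The separating runs of zeros have length at least $2^j3^{g-j}\ge2$ in generation $j\le g$. Generation $g$ has no ones, so the run halts. Generations $0,\dots,p-1$ give groups of the first kind, generation $p$ gives a group of the second kind, and generation $p+1$ gives groups of the third kind. The transducer accepts the trace and prints $y$.

Finally, the words on which the transducer can print a given $y$ form a regular language computable from $y$. This language meets $H$ exactly when $y\in E$. Taking $E$ r.e.-complete gives hardness, and the problem is r.e. because $H$ is. ∎

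### 3.3. Descendants of a single symbol

Let $\eta_g$ be the larger of the probabilities that $T_X(0)\ne\varepsilon$ and that $T_X(1)\ne\varepsilon$, for uniform $X\in\mathbb Z_3^g$.

**Lemma 4.** *(a) All powers of $110000$ are typical. (b) $\eta_g\to0$. (c) Every bounded language omits a typical word.*

*Proof.* (a) Put $s=011101$ and $c=011100$. The phases $0,1,0,1,2$ give
$$1\to11\to111\to1101\to11111\to s .$$
The phases $1,2,1,2,0$ give
$$s\to0011111\to01110111\to001111101\to0111011111\to cs,$$
$$c\to001110\to c\to001110\to c\to c .$$
All words in the last line have $\delta=0$, so these five phases take $c^ns$ to $c^{n+1}s$. Finally, the phases $2,0$ give $c\to110100\to110000$, and $\delta(110100)=0$. They take $c^ns$ to a word beginning with $(110000)^n$.

(b) Choose the entries of $X$ independently and uniformly. By Lemma 2, the number of ones descending from $1$ is a nonnegative integer-valued martingale. It is therefore eventually constant almost surely.

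Fix $k\ge1$. Whenever a 1 is present, its future phases are again independent and uniform. By the proof of (a), with conditional probability at least $3^{-5-5k}$ there are more than $k$ ones $5+5k$ passes later. So the limit equals $k$ with probability zero. Thus the ones disappear almost surely. Each zero survives $g$ passes with probability $(2/3)^g$, and (b) follows.

(c) Put $v_0=110000$ and $v_{j+1}=T_0(v_j^3)$. By Lemma 2, $\delta(v_j)=2^{j+1}$ and $|v_j|_1=2\cdot3^j$. Hence the $v_j$ have pairwise different frequencies of ones. Since $T_0(v_j^{3n})=v_{j+1}^n$, all their powers are typical.

If all powers of $v_j$ occur in a bounded language, then $v_j^\infty$ shares arbitrarily long factors with one of the finitely many $u_i^\infty$. Then $v_j$ and $u_i$ have the same frequency of ones. This is possible for only finitely many $j$. ∎

### 3.4. Proof of Theorem 2 and the corollary

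Let $X$ be the infinite sequence of cutting indices of the run from $(x,w)$. By (2), it is determined by $x_0=x$ and $X\cdot w=\sigma X$. The *column of a cut* $w=ab$ is $X\cdot a$. An occurrence of a factor is *silent* if the cuts at its two ends have equal columns.

**Lemma 5.** *Let $w=aub$. If $u$ is silent, deleting or repeating it changes neither the columns of the remaining cuts nor the descendants of the remaining symbols.*

*If $u$ is not silent, there is $k$ such that generation $k$ of $(x,au^nb)$ is*
$$(x_k,\ a'v^nb'),\qquad \delta(v)\not\equiv0,\tag{5}$$
*for all $n\ge0$. Here $a',v,b'$ descend from $a,u,b$. Up to generation $k$, the cutting indices and the descendants of the symbols of $a$ and $b$ do not depend on $n$.*

*Proof.* In the silent case, $X\cdot au^nb=\sigma X$ for every $n$. Otherwise let $k$ be the first generation in which the descendant word of $u$ has $\delta\not\equiv0$. In earlier generations, the copies of this word do not affect the phase. The claim follows from (1) by induction. ∎

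Call a family $(x,au^nb)$ *scrambling* if it satisfies (5) and generation $k+1$ contains a 1 for at least one $n$.

**A scrambling family satisfies (ii).** Fix proposed values $x_{k+1},\dots,x_{k+g}$. By (2), they are the true ones exactly when
$$(x_k,\dots,x_{k+g-1})\cdot a'v^nb'=(x_{k+1},\dots,x_{k+g}).$$
By Lemmas 1 and 3, this equation has exactly one solution $n$ modulo $3^g$. This proves (a).

Put $Q=(x_{k+1},\dots,x_{k+g})$. A symbol of $T_{x_k}(a')$, preceded there by the word $p$, has next $g$ phases $Q\cdot p$. A symbol that begins the suffix $q$ of $b'$ has next $g$ phases $Y$, where $Y\cdot q=Q$. In both cases the phases are a fixed bijective function of $Q$. So the proportion of residues $n$ for which $a$ or $b$ has descendants in generation $k+g+1$ is $O(\eta_g)$. Lemma 4(b) gives (b).

One of $T_{x_k}(a')$, $v$ and $b'$ contains a 1. If it is $v$, take $n\ge1$ and count the last copy of $v$ as part of $b'$. By the previous paragraph, a suitable $n$ gives this 1 any prescribed finite column. Hence every typical word occurs.

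Now take a sequence $Z$ of length $m$. First choose the cutting indices so that this 1 produces $(110000)^{3^m}$, and then let the next $m$ indices be $Z$. By Lemmas 2 and 3, this factor keeps its number of ones for $m$ passes under every column. This proves (c).

**If $L$ has no scrambling family, it satisfies (i).** Let the languages of $L$ be recognized by automata with at most $m$ states. Take a halting $(x,w)\in L$, and let $\tau$ be its first generation without ones. We may assume $\tau\ge1$. Mark a symbol of $w$ that has a descendant 1 in generation $\tau-1$.

If $|w|\ge2m$, one side of the mark contains a nonempty loop $u$ of the automaton. Thus $w=aub$, and $(x,au^nb)\in L$ for all $n\ge0$. We claim that $(x,ab)$ has the same value of $\tau$.

If $u$ is silent, or if $k\ge\tau$ in (5), the claim follows from Lemma 5. Otherwise $k\le\tau-1$. As the family is not scrambling, generation $k+1$ has no ones for any $n$. The case $n=1$ forces $k=\tau-1$. For $n=0$, the marked descendant is still present in generation $k$, which proves the claim.

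So $\tau$ takes only values attained by the finitely many halting members with $|w|<2m$, and is at most some $g$. Passes are finite transductions, so having no ones in generation $g$ is a regular condition. The first $g$ passes take $O(|w|)$ steps, and afterwards every step shortens the string. ∎

*Proof of the corollary.* Let $B$ omit a factor $f$ of $T_Z(1)$, where $|Z|=q$. Since $T_1(1)=1$, such a $Z$ exists in every length at least $q$. Put $F=(110000)^{3^{q+K}}$.

If a configuration contains $F$, then by Lemma 3 its generations $q,\dots,q+K$ all contain $f$ and all contain ones. In a run from $B$, however, any $K+1$ consecutive generations with ones include a member of $B$. So the typical word $F$ occurs in no run from $B$. Alternative (ii) fails, and (i) holds. ∎

### 3.5. Proof of Theorem 3

We first show that the cuts of all generations have only finitely many columns. It is enough to show that each of these columns also belongs to a cut of a configuration of bounded length.

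Assume (A), and let the regular set have automata with at most $m$ states. By (ii)(c), it contains no scrambling family. By Lemma 5, every loop of the automaton in a non-halting member is therefore silent.

Fix a cut in some generation, and mark a symbol that has descendant ones in every later generation. Repeatedly delete a loop that neither contains the mark nor straddles the cut. Each deletion preserves membership in the set, the descendants of the mark, and the column of the cut. We arrive at a word of length at most $3m$.

Assume (B). Runs of zeros in the language have bounded length. By Lemma 4(c), the language omits a factor of some $T_Z(1)$. Choose $M\ge3^{|Z|}$ larger than the length of every run of zeros.

Suppose that $u_i^M$ occurs in a generation and that its first copy of $u_i$ is not silent. Then that generation or a later one contains $v^M$ with $\delta(v)\not\equiv0$. If $v$ has no 1, this run of zeros is too long. If $v$ has a 1, Lemma 3 shows that some copy of this 1 receives the column $Z$, so the omitted word appears. Both are impossible.

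Hence the first copy is silent, and then so are all the copies. In each power $u_i^n$ with $n\ge M$, we may delete all copies except one that straddles the given cut. The resulting word has bounded length.

In both cases the set $\mathcal Y$ of columns is finite. A pass takes a cut with column $Y$ to a cut with column $\sigma Y$. Thus $\sigma\mathcal Y\subseteq\mathcal Y$, and all these columns, including $(x_g)$, are eventually periodic.

Label each symbol $c$ of the run by the column $Y=y_0y_1\cdots$ at its left. The pair $(Y,c)$ determines the word $T_{y_0}(c)$ and the labels of its symbols. This defines a morphism $h$ on a finite alphabet. If $z$ is the labelled word $w_0$ and $\pi$ erases labels, then $w_g=\pi(h^g(z))$.

The lengths of the iterates of a morphism, if they never vanish, are $\Theta(g^d\lambda^g)$ for an integer $d\ge0$ and some $\lambda\ge1$ [16]. During pass $g$ the string has length $\Theta(|w_g|)$, and $\Theta(\sum_{j\le g}|w_j|)$ steps have elapsed. This gives length $\Theta(t)$ if $\lambda>1$, and $\Theta(t^{d/(d+1)})$ if $\lambda=1$. ∎

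### 3.6. Proof of Theorem 4

**The measure.** Let $m_g(f)$ be the mean of $|T_X(1)|_f$ for uniform $X\in\mathbb Z_3^g$.

For any word $w$, the word $T_X(w)$ is a concatenation of pieces, one for each symbol of $w$. Each symbol receives a uniform column. Apart from the occurrences of $f$ inside a piece that comes from a 1, at most $|f|$ occurrences start in each nonempty piece. Therefore
$$0\le\mathbb E\,|T_X(w)|_f-|w|_1\,m_g(f)\le|f|\,|w|\,\eta_g .$$

Apply this to $w=T_Y(1)$, where $Y\in\mathbb Z_3^j$ is uniform and independent of $X$. Lemma 2 gives $\mathbb E|w|_1=1$ and $\mathbb E|w|_0=1-(2/3)^j$, so
$$0\le m_{g+j}(f)-m_g(f)\le2|f|\eta_g .$$
Thus $m_g(f)$ increases to a finite limit $m(f)$. The limit is positive exactly for typical $f$, and $m(0)=m(1)=1$.

Both $m_g(f0)+m_g(f1)$ and $m_g(0f)+m_g(1f)$ differ from $m_g(f)$ by at most $\eta_g$. By Lemma 4(b), $\mu=m/2$ defines a shift-invariant probability measure.

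**Ergodicity.** The map $S_g(\omega,X)=(\sigma\omega,X\cdot\omega_0)$ preserves the product of $\nu$ with the uniform measure on $\mathbb Z_3^g$. We show by induction that it is ergodic. This is given for $g=0$.

The map $S_{g+1}$ is an extension of $S_g$ by $\mathbb Z_3$. We use the usual criterion for such extensions [1]. If $S_{g+1}$ is not ergodic, expand a nonconstant invariant function in characters of the last entry. This gives a nonzero invariant function $G(\omega,X)e^{2\pi ix_g/3}$, after conjugation if necessary. Then $G^3$ is $S_g$-invariant, hence constant. So $G$ is a constant multiple of $e^{-2\pi iF/3}$ for a measurable $\mathbb Z_3$-valued $F$, and
$$F(\sigma\omega,X\cdot\omega_0)-F(\omega,X)\equiv\delta(T_X(\omega_0)).$$
Sum over $X$, and put $\Phi(\omega)=\sum_XF(\omega,X)$. Lemmas 1 and 2 give
$$\Phi(\sigma\omega)-\Phi(\omega)\equiv2^g\delta(\omega_0).$$
Since $2^g$ is invertible modulo 3, this contradicts the activity of $\nu$.

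**Convergence.** Put $\rho=\nu(1)$. Apply Birkhoff's theorem to $S_g$ and count occurrences piece by piece as above. For almost every $\omega$ and every $X\in\mathbb Z_3^g$, all limit points of
$$\tfrac1n\,|T_X(\omega_0\cdots\omega_{n-1})|_f$$
lie between $\rho m_g(f)$ and $\rho m_g(f)+|f|\eta_g$.

There are finitely many $X$, so the same holds for the actual cutting indices, although these depend on $n$. The cases $f=0$ and $f=1$ show that the limit points of $|w_g|/n$ are $2\rho+O(\eta_g)$. Dividing and letting $g\to\infty$ proves the first assertion.

**Fluctuations.** Uniform random symbols $c$ drive the Markov chain $X\mapsto X\cdot c$ on $\mathbb Z_3^g$. Its stationary distribution is uniform. It is irreducible by Lemma 3. It is aperiodic because $0^{3^g}$ and $01$ both fix the zero column.

The increments $|w_{j+1}|_1-|w_j|_1$ are additive functionals of its transitions, and their stationary means are zero by Lemma 2. We use the central limit theorem for finite irreducible aperiodic chains. From every initial state, the normalized functionals have the same Gaussian limit and are asymptotically independent of the final state. A limiting variance vanishes only if the functional sums to zero around every cycle.

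By (2), the $3^g$ possible tuples $(x_1,\dots,x_g)$ partition the inputs. Each tuple prescribes the initial and the final state of the chain. So each contributes $3^{-g}$ times the same Gaussian limit.

The covariance can be computed with a uniform initial column independent of $w_0$. The numbers of ones in successive generations then form a martingale, so the covariance matrix is diagonal.

Finally, start at a column that begins with $j$ ones and then a 2. Read a 1, and return to the start by reading zeros. Around this cycle the $j$-th functional sums to $-1$, so its limiting variance is positive. ∎

## 4. Notion of runs of finite type

Say that a run has *finite type* if the cuts of its generations have only finitely many columns. The proof of Theorem 3 shows that each of (A) and (B) implies finite type.

Conversely, finite type implies (A). Form the finite graph with an edge from $Y$ to $Y\cdot c$, labelled $c$, for each labelled symbol $(Y,c)$ of the run. Let $R$ consist of all $(y_0,w)$ such that $w$ labels a path from some $Y$ to $\sigma Y$. This set is regular and contains the run. A pass sends each edge to a path between the shifted endpoints, so $R$ is closed under passes. By Lemma 3, a path labelled $(110000)^n$ visits at least $n+1$ different columns. Hence $R$ omits this typical word for large $n$.

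All eventually periodic runs and all of Kurilenko's runs have finite type. Theorem 4 suggests, without proving it, that other runs fluctuate until they halt or fall into one of finite type.

**Conjecture 1.** *Every non-halting run of Post's tag system has finite type.*

The conjecture would make the halting problem for single strings decidable. By Theorem 2, the non-halting members of $R$ form a regular set. This set contains the initial configuration, is closed under passes, and has a 1 in each of its words. These three properties can be checked from the automata, and together they prove that the run never halts. One could therefore simulate the run while searching for such automata, and one of the two processes would stop.
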